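\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,upgreek,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assL}{Assumption (L)}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\Dis{\mathfrak D}
\newcommand\sess{\sigma_{\rm ess}}
\newcommand\sreg{\sigma_{\rm ess}^{\rm \,r}}
\newcommand\Lb{\Lambda_\beta(D)}
\newcommand\ii{{\rm i}}
\newcommand\e{{\rm e}}
\renewcommand\d{{\rm d}}
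\newcommand\dt{\frac{\d}{\d t}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\diag{\operatorname{diag}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\title[Essential spectrum without exceptional set]{The essential spectrum of singular matrix differential operators without exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entire essential spectrum of symmetric operator matrices
\begin{equation}\label{mo}
\cA=\begin{pmatrix}-\dt p\dt+q&-\dt b^*+c^*\\[1mm] b\dt+c&D\end{pmatrix}
\quad\text{in }\ L^2(\alpha,\beta)\oplus\bigl(L^2(\alpha,\beta)\bigr)^n
\end{equation}
with a singular endpoint $\beta$. The formula of Ibrogimov, Siegl and Tretter leaves out the limit points of the eigenvalues of $D(t)$ as $t\nearrow\beta$. We decide all these points, dispense with the relative bounds on $b$ and $c$, and replace convergence of the coefficients of the Schur complement by slow oscillation. The earlier formula turns out not to extend to the omitted points: there is a third part of the essential spectrum, which we describe explicitly and which can be a Cantor set. If the eigenvalues of $D(t)$ have limits, this part adds nothing, and the essential spectrum consists of at most $n+1$ intervals. This bound is sharp.
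\end{abstract}

\maketitle

\section{Introduction}

Operator matrices of the form \eqref{mo} arise in magnetohydrodynamics and in the theory of stellar oscillations. Their essential spectrum contains the \emph{regular part}
\[
\sreg(\cA):=\overline{\bigcup_{t\in[\alpha,\beta)}\sigma(\Delta(t))},\qquad \Delta:=D-\frac1p\,bb^*,
\]
see \cite{ALMS}. The question is which points of $\Omega:=\RR\setminus\sreg(\cA)$ are added by the singularity at $\beta$. After studies of particular models, such as \cite{MNT}, it was treated for general coefficients in \cite{QC,ILLT} for $n=1$, and by Ibrogimov, Siegl and Tretter \cite{IST} for all $n$.

Write the first Schur complement of \eqref{mo} as
\[
S(\la)=-\dt\,\pi(\cdot,\la)\dt+\ii\Bigl(r(\cdot,\la)\dt+\dt\, r(\cdot,\la)\Bigr)+\varkappa(\cdot,\la),
\]
see \eqref{schur} below. For a positive scale function $\rho$, put
\begin{equation}\label{PV}
P:=\rho\,\frac{\partial_t\pi}{\pi}-\partial_t\rho,\qquad
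V:=\rho^2\Bigl(\frac{r^2}{\pi^2}-\frac{\varkappa}{\pi}\Bigr),\qquad
\Dis:=V-\frac{P^2}4 .
\end{equation}
Let $\Lb$ be the set of finite limit points of the eigenvalues of $D(t)$ as $t\nearrow\beta$. The main result of \cite{IST}, Theorem~4.4, says that
\begin{equation}\label{old}
\la\in\sess(\cA)\iff\lim_{t\nearrow\beta}\Dis(t,\la)\ge0,\qquad \la\in\Omega\setminus\Lb,
\end{equation}
where $\rho=1$ if $\beta=\infty$ and $\rho=\beta-t$ otherwise. It rests on two hypotheses besides basic smoothness. Assumption~(B) there bounds $(D-\la)^{-1}b$ and $(D-\la)^{-1}c$ in terms of $S(\la)$. Assumption~(D) asks for more smoothness, two-sided bounds on $\pi/\rho^2$, and the existence of four limits. Both are imposed for all $\la\in\Omega\setminus\Lb$. The exceptional set $\Lb$, which may contain intervals, remains undecided. It is also excluded in the later work \cite{Ibr} on non-self-adjoint matrices of higher order, and the abstract spectral equivalences in \cite{Ger} concern points at which the lower right entry minus $\la$ can be inverted.

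Our results are as follows.

1. \emph{A formula without exceptional set} (Theorem~\ref{main}). Suppose that, for some scale $\rho$ and infinitely many $\la\in\CC$, the two functions $P(\cdot,\la)$, $V(\cdot,\la)$ have limits at $\beta$, or are merely slowly oscillating. Then all limits $\Dis_\infty=\lim_j\Dis(t_j,\cdot)$ along sequences $t_j\nearrow\beta$ are rational functions without poles in $\Omega$. If none of them is a non-negative constant, then
\begin{equation}\label{new}
\sess(\cA)=\sreg(\cA)\cup\Sigma\cup\Gamma .
\end{equation}
Here $\Sigma$ is the set of $\la\in\Omega$ at which some $\Dis_\infty$ is non-negative, and $\Gamma\subset\Lb$ is given in \eqref{Gamma} in terms of the eigenvectors of $D(t)$. Whenever \eqref{old} is not vacuous, our hypotheses follow from Assumption~(D) alone.

2. \emph{The third part cannot be omitted} (Example~A). Let $F\subset[0,1]$ be any closed set containing $0$ and $1$. There is an operator satisfying all hypotheses of \eqref{old} with
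\[
\sreg(\cA)=\{0\},\quad \Lb=[0,1],\quad \Dis_\infty(\la)=\la-1,\qquad \sess(\cA)=F\cup[1,\infty).
\]
So the data entering \eqref{old} do not determine the essential spectrum in $\Lb$.

3. \emph{Structure} (Theorem~\ref{struct}). The set $\sreg(\cA)\cup\Sigma$ has at most $n+1$ components. It is the whole essential spectrum if $\Lb$ has no interior points. In particular, this decides the isolated points left open after \cite[Theorem~6.5]{IST}.

4. \emph{A criterion without hypotheses at $\beta$} (Theorem~\ref{prufer}). For arbitrary behaviour of the coefficients at $\beta$, the essential spectrum is characterized by a Pr\"ufer angle. This criterion is implicit, but it removes Assumption~(B) from the analysis altogether.

The proofs in \cite{ILLT,IST} go through the equivalence $\la\in\sess(\cA)\Leftrightarrow0\in\sess(S(\la))$, which is false under our hypotheses (Example~B). We use instead a Hamiltonian system, as Qi and Chen \cite{QC} did for $n=1$. Theorem~\ref{prufer} adapts a classical criterion of Hartman and Weidmann \cite{Har,Wei}; oscillation theory for problems that are non-linear in $\la$ is developed in \cite{MSS,HS}. The use of Nevanlinna functions in this context is taken from \cite{IST}. Passing to limit equations is a standard device, see \cite{SS,LS}. What is new is the analysis at the poles of $\pi$, where the limit equation has a degree of freedom that $\Dis_\infty$ does not see.

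Section~2 introduces the Hamiltonian system, and Section~3 contains the Pr\"ufer criterion. In Section~4 we study the limit functions. Formula \eqref{new} is proved in Section~5, and its topological consequences are drawn in Section~6. Section~7 contains the examples.

\section{The operator matrix and an associated Hamiltonian system}

Let $-\infty<\alpha<\beta\le\infty$. The following is Assumption~(A) of \cite{IST}; it is in force throughout.

\begin{assA}
$p\in C^1([\alpha,\beta),\RR)$ is positive, $q\in C([\alpha,\beta),\RR)$, $b,c\in C^1([\alpha,\beta),\CC^n)$, and $D=D^*\in C^1([\alpha,\beta),\CC^{n\times n})$.
\end{assA}

Let $\cA_0$ be the matrix \eqref{mo} on $C_0^2(\alpha,\beta)\oplus(C_0^1(\alpha,\beta))^n$, and let $\cA$ be any closed symmetric extension of $\cA_0$. By $\sess(\cA)$ we mean the set of $\la$ for which $\cA-\la$ is not Fredholm. We need the following facts from \cite[Propositions~2.1 and 3.3]{IST}. The domain of $\cA_0^*$ consists of those square integrable $y=(u,v)$ for which $u$ and $w:=pu'+b^*v$ are locally absolutely continuous on $[\alpha,\beta)$ and
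\[
\cA_0^*y=(-w'+qu+c^*v,\ bu'+cu+Dv)
\]
is square integrable. The deficiency indices are finite, and
\[
\sreg(\cA)\subset\sess(\cA)=\sess(\overline{\cA_0})\subset\RR .
\]
We may therefore assume that $\Omega\ne\emptyset$. The components of $\Omega$ are called \emph{gaps}, and $\cO:=\CC\setminus\sreg(\cA)$.

With $R:=(D-\la)^{-1}$ and $m:=\frac12(b^*Rc+c^*Rb)$, the coefficients of $S(\la)$ are
\begin{equation}\label{schur}
\pi=p-b^*Rb,\qquad r=\tfrac1{2\ii}(b^*Rc-c^*Rb),\qquad \varkappa=q-\la-c^*Rc+m'.
\end{equation}
They are rational in $\la$ and agree with those of \cite{IST} for real $\la$. The circle constant is written $\uppi$.

A \emph{Nevanlinna function} is a holomorphic function on the upper half-plane $\CC^+$ with non-negative imaginary part. We use the following standard properties, see \cite{KK}. Nevanlinna functions that are uniformly bounded at one point are locally uniformly bounded. One that is not identically zero has no zeros in $\CC^+$; on an interval where it is holomorphic and real, it is non-decreasing and has at most one zero, which is simple. Finally, convergence on $\CC^+$ implies vague convergence of the representing measures, and hence:
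\begin{equation}\label{nev}
\parbox{0.85\textwidth}{\emph{if Nevanlinna functions converge on $\CC^+$, and each extends meromorphically across an open interval $I$ with real values and at most $N$ poles there, then the same is true of the limit.}}
\end{equation}

Let $K$ be the $n\times2$ matrix with columns $c$ and $b/p$. For $\la\in\cO$ put
\[
H:=\diag\Bigl(\la-q,\frac1p\Bigr)+K^*(\Delta-\la)^{-1}K,\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Substituting $u'=(w-b^*v)/p$ shows that, with $Y:=(u,w)^{\rm t}$, the equation $(\cA_0^*-\la)y=(f,g)$ takes the form
\begin{equation}\label{inh}
JY'=HY+\binom f0-K^*(\Delta-\la)^{-1}g,\qquad v=(\Delta-\la)^{-1}(g-KY).
\end{equation}
The matrix $H$ differs from
\[
M:=\tfrac12(H+H^{\rm t})=:\begin{pmatrix}k&a\\a&h\end{pmatrix}
\]
by a scalar multiple of $J$. Hence the solutions of $JY'=HY$ and of $JY'=MY$ differ by a non-vanishing scalar factor. We work with the second system,
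\begin{equation}\label{sys}
u'=au+hw,\qquad w'=-ku-aw .
\end{equation}
Its coefficients are holomorphic in $\la\in\cO$ and real for $\la\in\Omega$; moreover $h$ and $a$ are $C^1$ in $t$. By the definition of $H$,
\begin{equation}\label{ImM}
\Im M(t,\la)\ge(\Im\la)\diag(1,0),\qquad \la\in\CC^+ .
\end{equation}
In particular, $h(t,\cdot)$ is a Nevanlinna function.

\begin{lemma}\label{coef}
\begin{enumerate}
\item As rational functions of $\la$,
\[
h=\frac1\pi=\frac{\det(D-\la)}{p\det(\Delta-\la)},\qquad
V_0:=\frac{r^2}{\pi^2}-\frac\varkappa\pi=hk-a^2-h\Bigl(\frac ah\Bigr)' .
\]
Where $h\neq0$, the system \eqref{sys} is equivalent to
\begin{equation}\label{scalar}
(\pi u')'+\pi V_0u=0,\qquad w=(u'-au)/h .
\end{equation}
\item Each gap contains at most one eigenvalue $d$ of $D(t)$. It is a simple zero of $h(t,\cdot)$, and a corresponding eigenvector $e$ satisfies
\[
e^*b(t)\ne0,\qquad a(t,d)=-\Re\frac{e^*c(t)}{e^*b(t)} .
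\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Delta$ is a rank one perturbation of $D$, we have $\det(\Delta-\la)=\det(D-\la)\,\pi/p$ and $(\Delta-\la)^{-1}=R+Rbb^*R/\pi$. This gives
\[
h=\frac1\pi,\qquad a=\frac m\pi,\qquad k=\la-q+c^*Rc+\frac{m^2+r^2}\pi,
\]
and the formula for $V_0$ follows. Eliminating $w$ from \eqref{sys} yields \eqref{scalar}.

(ii) By (i), the eigenvalues of $D(t)$ in $\Omega$ are the zeros of the Nevanlinna function $h(t,\cdot)$, with multiplicities. From $(\Delta-d)e=-(b^*e)\,b/p$ we get $b^*e\ne0$ and $(\Delta-d)^{-1}b/p=-e/(b^*e)$. Thus $H_{21}(t,d)=-e^*c/e^*b$.
\end{proof}

\section{Essential spectrum and Pr\"ufer angle}

For $\tau\in(\alpha,\beta)$, let $\cA^\tau$ be the restriction of the maximal operator on $(\alpha,\tau)$ by the conditions $u(\alpha)=u(\tau)=0$. The boundary form in Green's identity is $u\overline{\wt w}-w\overline{\wt u}$, so $\cA^\tau$ is symmetric. By \eqref{inh}, $\cA^\tau-\la$ is bijective for every $\la\in\cO$ that is not an eigenvalue. Hence $\cA^\tau$ is self-adjoint, and its spectrum in $\Omega$ consists of simple eigenvalues. These are the $\la$ for which \eqref{sys} has a non-trivial solution with $u(\alpha)=u(\tau)=0$.

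For $\la\in\Omega$, write the solution of \eqref{sys} with $Y(\alpha)=(0,1)^{\rm t}$ as $Y=|Y|(\sin\theta,\cos\theta)^{\rm t}$. Then
\begin{equation}\label{theta}
\theta'=k\sin^2\theta+2a\sin\theta\cos\theta+h\cos^2\theta,\qquad\theta(\alpha,\la)=0 .
\end{equation}

\begin{theorem}\label{prufer}
For $\la_0\in\Omega$ the following are equivalent.
\begin{enumerate}
\item $\la_0\notin\sess(\cA)$.
\item There are $\mu<\la_0<\nu$ in the gap of $\la_0$ such that the number of eigenvalues of $\cA^\tau$ in $(\mu,\nu)$ is bounded in $\tau$.
\item There are $\mu<\la_0<\nu$ in the gap of $\la_0$ such that $\theta(\cdot,\nu)-\theta(\cdot,\mu)$ is bounded on $[\alpha,\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiation with respect to $\la$ gives
\begin{equation}\label{dtheta}
\partial_\la\theta(\tau,\la)=\frac1{|Y(\tau)|^2}\int_\alpha^\tau Y^{\rm t}(\partial_\la M)Y\,\d t ,
\end{equation}
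and the integrand equals $u^2+\|(\Delta-\la)^{-1}KY\|^2$. If it vanished identically, then $u=0$ and $KY=0$, so that $0=u'=w/p$ and $Y=0$. Hence $\theta(\tau,\cdot)$ is strictly increasing on each gap. The eigenvalues of $\cA^\tau$ are the points where $\theta(\tau,\la)\in\uppi\mathbb Z$. Their number in $(\mu,\nu)$ thus differs from $(\theta(\tau,\nu)-\theta(\tau,\mu))/\uppi$ by at most $1$, so (ii) and (iii) are equivalent.

Put $T:=\overline{\cA_0}-\la_0$. By \eqref{inh}, $\dim\ker T\le\dim\ker T^*\le2$. So (i) holds if and only if $T$ has closed range.

If (i) holds, there is $\eps>0$ with $[\la_0-\eps,\la_0+\eps]\subset\Omega$ and $\|Ty\|\ge\eps\|y\|$ for all $y\in\cD(T)$ orthogonal to $\ker T$. Let $y$ lie in the span of the eigenfunctions of $\cA^\tau$ for $(\la_0-\eps,\la_0+\eps)$, and suppose that $w(\alpha)=w(\tau)=0$. By Green's identity, the extension of $y$ by zero lies in $\cD(\cA_0^{**})=\cD(T)$, and $\|Ty\|<\eps\|y\|$ unless $y=0$. Hence this span has dimension at most $4$, which gives (ii).

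If (i) fails, then for all $\eps>0$ and $N\in\mathbb N$ there is an $N$-dimensional subspace of $\cD(T)$ on which $\|Ty\|<\eps\|y\|$ for $y\ne0$. It can be chosen in the core $\cD(\cA_0)$, and then it lies in $\cD(\cA^\tau)$ for $\tau$ close to $\beta$. For small $\eps$, such $\cA^\tau$ have at least $N$ eigenvalues in $(\la_0-\eps,\la_0+\eps)$. So (ii) fails.
\end{proof}

\begin{corollary}\label{nonosc}
Let $\mu<\nu$ lie in the same gap and outside $\Lb$. If \eqref{scalar} is non-oscillatory at $\beta$ for $\la=\mu$ and $\la=\nu$, then $(\mu,\nu)\cap\sess(\cA)=\emptyset$.
\end{corollary}

\begin{proof}
Near $\beta$, the functions $\theta(\cdot,\mu)$ and $\theta(\cdot,\nu)$ avoid $\uppi\mathbb Z$. So they are bounded.
\end{proof}

\begin{remark}
Let $\beta<\infty$ and $s:=\beta-t$. By Sturm comparison with $u''+u/(4s^2)=0$ and $(su')'+u/(4s\log^2s)=0$, equation \eqref{scalar} is non-oscillatory in each of the cases
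\begin{align*}
&\pi(t,\la)\to\pi_0\in\RR\setminus\{0\},&&\limsup_{t\nearrow\beta}\,s^2\,V_0(t,\la)<\tfrac14;\\
&\pi(t,\la)/s\to\pi_1\in\RR\setminus\{0\},&&\limsup_{t\nearrow\beta}\,s^2(\log s)^2\,V_0(t,\la)<\tfrac14 .
\end{align*}
If one of them holds for every $\la\in\Omega\setminus\Lb$, then $\sess(\cA)\subset\sreg(\cA)\cup\Lb$. If, in addition, $\Lb$ has no interior points, then $\sess(\cA)=\sreg(\cA)$. This strengthens \cite[Theorem~5.1\,(i) and Remark~5.2]{IST}, whose hypotheses force these upper limits to be $\le0$ and also restrict $(D-\la)^{-1}b$ and $(D-\la)^{-1}c$.
\end{remark}

\section{Limit functions of the discriminant}

A \emph{scale} is a positive $\rho\in C^1([\alpha,\beta))$ such that $x(t):=\int_\alpha^t\d s/\rho(s)\to\infty$ as $t\nearrow\beta$. Given a scale, define $P$, $V$, $\Dis$ by \eqref{PV} and put
\[
\gamma(t):=\Re P(t,\ii).
\]
A function $f$, continuous and bounded for large $x$, is \emph{slowly oscillating} if $\sup_{|s|\le1}|f(x+s)-f(x)|\to0$ as $x\to\infty$. Every continuous function with a finite limit has this property. Let $\cL$ be the set of pointwise limits on $\CC^+$ of sequences $\Dis(t_j,\cdot)$ with $t_j\nearrow\beta$. We call its elements \emph{limit functions}.

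\begin{assL}
There is a scale $\rho$ with the following properties.
\begin{enumerate}[label={\upshape(L\arabic*)}]
\item For infinitely many $\la\in\cO\setminus\Lb$, the functions $P(\cdot,\la)$ and $V(\cdot,\la)$ are slowly oscillating in the variable $x$.
\item No limit function is a non-negative constant.
\end{enumerate}
\end{assL}

In Sections 4 to 6 we assume (L1). We use $x\in[0,\infty)$ as independent variable, a prime denotes $\partial_x$, and \emph{we write $h,a,k,M$ for $\rho h,\rho a,\rho k,\rho M$}. Then \eqref{sys} and \eqref{theta} keep their form, the right-hand side of \eqref{ImM} acquires the factor $\rho$, and Lemma~\ref{coef} gives
\begin{equation}\label{PVx}
P=-\frac{h'}h,\qquad V=hk-a^2-a'-aP,\qquad u''+Pu'+Vu=0 .
\end{equation}
We normalize $h$ by
\[
\ell(x):=|h(x,\ii)|,\qquad \wh h:=h/\ell;\qquad\text{note that }\ \ell'=-\gamma\ell .
\]
The functions $h,a,k,P,V$ are rational in $\la$, of degree bounded in terms of $n$. The first three have no poles in $\cO$, and the poles of $P$ and $V$ in $\cO$ are zeros of $h$.

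\begin{lemma}\label{rat}
Let $f_j$ be rational functions of degree at most $N$. Let $X\subset\CC$ be a closed set such that each compact subset of $\CC\setminus X$ contains poles of only finitely many $f_j$. If $(f_j(\la))_j$ is bounded for infinitely many $\la\notin X$, then a subsequence converges locally uniformly on $\CC\setminus X$ to a rational function of degree at most $N$. If $(f_j(\la))_j$ converges for infinitely many $\la\notin X$, this holds for the whole sequence.
\end{lemma}

\begin{proof}
Let $g_j(\la):=\prod_z(\la-z)/(1+|z|)$, where $z$ runs through the poles of $f_j$ with multiplicity. A subsequence of $(g_j)$ converges to a non-zero polynomial with all zeros in $X$. The polynomials $f_jg_j$ have degree at most $N$ and are bounded at $N+1$ points, so a further subsequence of them converges. In the second case all subsequential limits coincide.
\end{proof}

Apply the lemma, with $X=\sreg(\cA)\cup\Lb$, to $P(x_j,\cdot)$ and $P(x_j+s_j,\cdot)-P(x_j,\cdot)$, where $x_j\to\infty$ and $|s_j|\le1$, and likewise to $V$. It follows that $P(\cdot,\la)$ and $V(\cdot,\la)$ are slowly oscillating for \emph{all} $\la\in\cO\setminus\Lb$.

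Call a sequence $x_j\to\infty$ \emph{admissible} if $\wh h(x_j,\cdot)$, $P(x_j,\cdot)$, $V(x_j,\cdot)$ converge on $\CC^+$, and denote the limits by $h_\infty$, $P_\infty$, $V_\infty$. Since $\wh h(x,\cdot)$ is a Nevanlinna function with $|\wh h(x,\ii)|=1$, every sequence tending to $\infty$ has an admissible subsequence. Thus $\cL$ consists of the rational functions $\Dis_\infty=V_\infty-P_\infty^2/4$ obtained in this way.

If a gap $G$ contains an eigenvalue of $D(x)$, we denote it by $d(x)$ and put
\[
A(x):=a(x,d(x)).
\]
By Lemma~\ref{coef}\,(ii) and the implicit function theorem, $d$ and $A$ are $C^1$ functions on a relatively open subset of $[0,\infty)$. The gap will always be clear from the context.

\begin{lemma}\label{lim}
Let $(x_j)$ be admissible. The following statements hold locally uniformly in $s\in\RR$.
\begin{enumerate}
\item $P_\infty$ is the real constant $\gamma_\infty:=\lim_j\gamma(x_j+s)$. We have $\wh h(x_j+s,\cdot)\to h_\infty$ locally uniformly on $\cO$, and $P(x_j+s,\cdot)\to\gamma_\infty$, $V(x_j+s,\cdot)\to V_\infty$ locally uniformly on $\cO\setminus\{h_\infty=0\}$.
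\item $\Dis_\infty$ has no poles in $\cO$.
\item Let $d_\infty\in\Omega$ be a zero of $h_\infty$. Then $d(x_j+s)\to d_\infty$ and $d'(x_j+s)\to0$, and $A(x_j+s)$, $A'(x_j+s)$ are bounded as $j\to\infty$. Along a subsequence, $(A+\frac\gamma2)(x_j+s)$ converges to a solution $B(s)$ of
\begin{equation}\label{ric}
B'=-\Dis_\infty(d_\infty)-B^2\quad\text{on }\RR .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\la\in\CC^+$. Both $\wh h$ and $-1/\wh h$ are Nevanlinna functions of modulus one at $\ii$. Hence $\log\wh h(x,\la)$, with imaginary part in $[0,\uppi]$, is bounded in $x$. Its derivative $\gamma(x)-P(x,\la)$ is slowly oscillating and must therefore tend to $0$. This proves the pointwise convergence on $\CC^+$ along $x_j+s_j$ for every bounded sequence $(s_j)$. Now apply Lemma~\ref{rat}, first to $\wh h$ with $X=\sreg(\cA)$, and then to $P$ and $V$ with $X=\sreg(\cA)\cup\{h_\infty=0\}$.

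(ii), (iii) The Nevanlinna function $h_\infty$ is not identically zero, so its zeros in $\cO$ are real and simple. By (i), they are the only possible poles of $\Dis_\infty$ in $\cO$. Let $d_\infty$ be such a zero, and let $\mathbb D\subset\cO$ be a small closed disc around it. Below, all functions of $x$ are evaluated at $x_j+s$. By Hurwitz's theorem, for large $j$ the function $h$ has exactly one zero $d$ in $\mathbb D$, and $d\to d_\infty$. By \eqref{PVx},
\[
P=\frac{d'}{\la-d}+P_0
\]
with $P_0$ holomorphic on $\mathbb D$. Since $P\to\gamma_\infty$ uniformly on $\partial\mathbb D$, Cauchy's formula yields $d'\to0$ and $P_0(d)\to\gamma_\infty$.

By \eqref{PVx} and $A'=\partial_xa+d'\partial_\la a$, the Laurent expansion of $V$ at $d$ is
\[
V=-\frac{Ad'}{\la-d}-\bigl(A'+A^2+P_0(d)A\bigr)+{\rm O}(\la-d).
\]
Therefore
\begin{equation}\label{ric0}
A'+A^2+P_0(d)A=-\frac1{2\uppi\ii}\oint_{\partial\mathbb D}\frac{V\,\d\la}{\la-d}\ \longrightarrow\ -\frac1{2\uppi\ii}\oint_{\partial\mathbb D}\frac{V_\infty\,\d\la}{\la-d_\infty}.
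\end{equation}
So there is $C>2$ such that, on any fixed compact $s$-interval and for large $j$, we have $A'\le-A^2/2$ wherever $|A|\ge C$. A value $A\le-C$ would lead to blow-up within distance $1$ to the right, and a value $A\ge C$ to blow-up within distance $1$ to the left. Hence $A$ is bounded, and by \eqref{ric0} so is $A'$.

In particular $Ad'\to0$. The functions $V+Ad'/(\la-d)$ are holomorphic on $\mathbb D$ and converge to $V_\infty$ uniformly on $\partial\mathbb D$. So $V_\infty$ is holomorphic at $d_\infty$, which proves (ii). The limit in \eqref{ric0} thus equals $-V_\infty(d_\infty)$, and \eqref{ric} follows from the Arzel\`a--Ascoli theorem.
\end{proof}

By (i) and Hurwitz's theorem, for $\la\in\cO\setminus\Lb$ the limit points of $\Dis(x,\la)$ as $x\to\infty$ are exactly the numbers $\Dis_\infty(\la)$, $\Dis_\infty\in\cL$.

\begin{lemma}\label{herg}
For every admissible sequence and every $\delta\ge0$, the function $(\Dis_\infty-\delta)/h_\infty$ is a Nevanlinna function. Consequently:
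\begin{enumerate}
\item under {\rm(L2)}, $\Dis_\infty(\la)\notin[0,\infty)$ for all $\la\in\CC^+$;
\item {\rm(L2)} holds if $\pi(\cdot,\la_1)/\rho^2$ is bounded near $\beta$ for one $\la_1\in\cO\setminus\Lb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la\in\CC^+$, let $u\in C_0^1(0,\infty)$ be real, and put $w:=(u'-au)/h$, $Y:=(u,w)^{\rm t}$. Since $V/h=k-a^2/h-(a/h)'$, integration by parts gives
\[
\int\frac{Vu^2-u'^2}h\,\d x=\int(ku^2-hw^2)\,\d x .
\]
The difference $Y^*MY-(ku^2-hw^2)=2(\Re w)(au+hw)=2(\Re w)u'$ is real. Hence, by \eqref{ImM},
\[
\Im\int\frac{Vu^2-u'^2}h\,\d x\ge(\Im\la)\int\rho u^2\,\d x .
\]
For $\delta>0$ choose a real $\phi\in C_0^1(\RR)$ with $\|\phi\|^2=1$ and $\|\phi'\|^2=\delta$. Insert $u=\ell^{1/2}\phi(\cdot-x_j)$, so that $u'=\ell^{1/2}(\phi'-\gamma\phi/2)$. Letting $j\to\infty$, we obtain
\begin{equation}\label{Imbound}
\Im\frac{\Dis_\infty(\la)-\delta}{h_\infty(\la)}\ge(\Im\la)\liminf_{x\to\infty}\rho\ell .
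\end{equation}
The case $\delta=0$ follows by continuity.

If $\Dis_\infty(\la)=\delta\ge0$ for some $\la\in\CC^+$, then this Nevanlinna function vanishes identically, which proves (i). For (ii), note that $\rho\ell=\rho^2/|\pi(\cdot,\la_1)\,\wh h(\cdot,\la_1)|$ and that $\wh h(\cdot,\la_1)$ is bounded near $\infty$ by Lemma~\ref{lim}\,(i). So the right-hand side of \eqref{Imbound} is positive, and $\Dis_\infty\not\equiv\delta$.
\end{proof}

\begin{remark}\label{compare}
Suppose that Assumption~(D) of \cite{IST} holds and that $\Omega\setminus\Lb\ne\emptyset$. Take $\rho=1$ if $\beta=\infty$, and $\rho=\beta-t$ otherwise. Condition (D3) there gives limits of $P$ and $V$, and (D2) bounds $\pi/\rho^2$. So (L) holds by Lemma~\ref{herg}\,(ii). By \cite[Lemma~4.3]{IST}, $P$ tends to $0$ in the first case and to $-1$ in the second. Hence $\cL$ consists of a single function, the rational continuation of the discriminant $\Dis_\beta$ of \cite{IST}.
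\end{remark}

We also need a statement of Poincar\'e--Perron type. It is classical in nature; we include a proof.

\begin{lemma}\label{perron}
Let $\la\in\cO\setminus\Lb$ be such that $\Dis_\infty(\la)\notin[0,\infty)$ for all $\Dis_\infty\in\cL$. For large $x$ put $\omega(x):=\sqrt{-\Dis(x,\la)}$, with $\Re\omega>0$. Then $u''+Pu'+Vu=0$ has a solution $u_+$ with
\[
u_+'/u_++P/2+\omega\to0,\qquad x\to\infty .
\]
Every solution $u$ that is not a multiple of $u_+$ satisfies $u'/u+P/2-\omega\to0$. As $\tau\to\infty$, the line of solutions vanishing at $x=\tau$ converges to the line spanned by $u_+$.
\end{lemma}

\begin{proof}
The function $\omega$ is slowly oscillating, and $\Re\omega\ge c_0>0$ for large $x$. For a non-trivial solution $u$ put
\[
Q:=\frac{u'+(P/2+\omega)u}{u'+(P/2-\omega)u}\in\CC\cup\{\infty\}.
\]
For constant coefficients one has $Q(x+s)=\e^{2\omega s}Q(x)$. By slow oscillation, the chordal distance between $Q(x+s)$ and $\e^{2\omega(x)s}Q(x)$ tends to $0$ as $x\to\infty$, uniformly in $u$ and $s\in[0,1]$. So for each $\delta\in(0,1)$ there is $x_\delta$, independent of $u$, such that $x\ge x_\delta$ and $|Q(x)|\ge\delta$ imply
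\[
|Q(x+1)|\ge\min\{\e^{c_0}|Q(x)|,\delta^{-1}\},\qquad
|Q(x+s)|\ge\tfrac12\min\{|Q(x)|,\delta^{-1}\},\quad s\in[0,1].
\]
Hence either $Q\to0$ or $Q\to\infty$. These are the two stated asymptotics.

If two independent solutions had $Q\to0$, their Wronskian multiplied by $\exp\int^xP$ would tend to $0$, contrary to Abel's formula. If $u(\tau)=0$, then $Q(\tau)=1$, and the inequalities with $\delta=1/4$ show that $|Q|<4$ on $[x_{1/4},\tau]$. Every non-trivial limit of such solutions as $\tau\to\infty$ thus has $|Q|\le4$ for large $x$, and hence $Q\to0$.
\end{proof}

\section{Description of the essential spectrum}

By Lemma~\ref{lim}\,(ii), we may define
\[
\Sigma:=\{\la\in\Omega:\ \Dis_\infty(\la)\ge0\text{ for some }\Dis_\infty\in\cL\}.
\]
Outside $\Lb$, this is the condition $\limsup_{t\nearrow\beta}\Dis(t,\la)\ge0$. Let $\Gamma$ be the set of all $\la\in\Omega$ for which there are $t_j\nearrow\beta$ and eigenvectors $e_j$ of $D(t_j)$, with eigenvalues $d_j$, such that
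\begin{equation}\label{Gamma}
d_j\to\la,\qquad 2\rho(t_j)\,\Re\frac{e_j^*c(t_j)}{e_j^*b(t_j)}-\gamma(t_j)\to0 .
\end{equation}
Clearly $\Gamma\subset\Lb$. By Lemma~\ref{coef}\,(ii), condition \eqref{Gamma} means that $d(x_j)\to\la$ and $(A+\frac\gamma2)(x_j)\to0$.

\begin{theorem}\label{main}
Under Assumptions {\rm(A)} and {\rm(L)}, every closed symmetric extension $\cA$ of $\cA_0$ satisfies
\[
\sess(\cA)=\sreg(\cA)\cup\Sigma\cup\Gamma .
\]
\end{theorem}

\begin{proof}[Proof of ``$\subset$'']
Let $\la_0\in\Omega\setminus(\Sigma\cup\Gamma)$. We verify condition (iii) of Theorem~\ref{prufer}.

\emph{Step 1: a system with bounded coefficients.}
Choose $\eps>0$ with $[\la_0-2\eps,\la_0+2\eps]\subset\Omega$, and a real $\chi\in C_0^\infty(\la_0-2\eps,\la_0+2\eps)$ with $\chi=1$ on $[\la_0-\eps,\la_0+\eps]$. Put $\wt A(x):=\chi(d(x))A(x)$ where $d(x)$ exists, and $\wt A(x):=0$ elsewhere. Then $\wt A\in C^1$. Both $\wt A$ and $\wt A'$ are bounded; otherwise they would be unbounded along an admissible sequence on which $d$ converges in $\operatorname{supp}\chi$, contrary to Lemma~\ref{lim}\,(iii).

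In the disc $|\la-\la_0|<\eps$, the only possible zero of $h(x,\cdot)$ is the simple zero $d(x)$, and $a-\wt A$ vanishes there. So $\varphi:=(a-\wt A)/h$ is holomorphic in this disc. By Cauchy's formula on circles avoiding $d(x)$, it is $C^1$ in $x$, and $\varphi'$ is holomorphic too. The substitution
\begin{equation}\label{subst}
z_1:=\ell^{-1/2}u,\qquad z_2:=\ell^{1/2}(w+\varphi u)
\end{equation}
transforms \eqref{sys} into
\begin{equation}\label{reg}
z_1'=\bigl(\wt A+\tfrac\gamma2\bigr)z_1+\wh hz_2,\qquad z_2'=-\wh kz_1-\bigl(\wt A+\tfrac\gamma2\bigr)z_2 ,
\end{equation}
where $\wh k:=\ell\bigl(k-\varphi'-(a+\wt A)\varphi\bigr)$ is holomorphic in the disc. By \eqref{PVx},
\begin{equation}\label{hk}
\wh h\,\wh k=V+\wt A'+P\wt A+\wt A^2 .
\end{equation}
Given an admissible sequence, choose a circle around $\la_0$, with radius in $(\eps/2,\eps)$, on which $h_\infty\ne0$. By \eqref{hk} and Lemma~\ref{lim}\,(i), the functions $\wh k(x_j,\cdot)$ are uniformly bounded on this circle for large $j$, and hence inside it. It follows that the coefficients of \eqref{reg} are bounded for $x\ge0$, $|\la-\la_0|\le\eps/2$. By Cauchy's estimates, so are their $\la$-derivatives for $|\la-\la_0|\le\eps/4$.

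\emph{Step 2: there is $L>4/\eps$ such that every non-trivial solution $Z=(z_1,z_2)^{\rm t}$ of \eqref{reg} with real $\la$, $|\la-\la_0|\le1/L$, satisfies}
\begin{equation}\label{three}
\max_{|s|\le L}|Z(x+s)|>3|Z(x)|,\qquad x\ge2L .
\end{equation}
Suppose not. Then there are $\la_j\to\la_0$, $x_j\ge2j$ and solutions $Z_j$ with $|Z_j(x_j)|=1$ and $|Z_j|\le3$ on $[x_j-j,x_j+j]$. After passing to a subsequence, we may assume that $(x_j)$ is admissible, that $Z_j(x_j+\cdot)$ and $(\wt A+\frac\gamma2)(x_j+\cdot)$ converge locally uniformly, and that $\wh k(x_j+\cdot,\la_j)$ converges weak-$*$ in $L^\infty$ on compact intervals. We obtain a bounded non-trivial solution on $\RR$ of
\[
z_1'=Bz_1+h_\infty(\la_0)z_2,\qquad z_2'=-k_\infty z_1-Bz_2 ,
\]
with $B$ Lipschitz and $k_\infty\in L^\infty(\RR)$. Since $\la_0\notin\Sigma$, we have $\Dis_\infty(\la_0)=-\omega_0^2$ with $\omega_0>0$.

If $h_\infty(\la_0)\ne0$, then \eqref{hk} gives $h_\infty(\la_0)k_\infty=-\omega_0^2+B'+B^2$. Hence $z_1''=\omega_0^2z_1$. Boundedness forces $z_1=0$ and then $z_2=0$, a contradiction.

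If $h_\infty(\la_0)=0$, then $B'=\omega_0^2-B^2$ on $\RR$ by Lemma~\ref{lim}\,(iii). The global solutions of this equation are $\pm\omega_0$ and $\omega_0\tanh(\omega_0(s-s_0))$. The last is impossible, because $B(s_0)=0$ would give $\la_0\in\Gamma$ by means of the sequence $x_j+s_0$. So $B$ is a non-zero constant, and again $z_1=0$ and $z_2=0$. This proves \eqref{three}.

\emph{Step 3: a bound for the Pr\"ufer angle.}
By \eqref{three}, a bounded solution for $\la=\la_0$ tends to $0$. Since Wronskians of \eqref{reg} are constant, there is an unbounded real solution. After normalizing it, we find $\xi_1\ge2L$ such that $|Z|\le|Z(\xi_1)|=1$ on $[\xi_1-L,\xi_1]$. Let $Z(\cdot,\la)$ be the solution of \eqref{reg} with the same value at $\xi_1$. Choose $\mu<\la_0<\nu$ within distance $1/L$ of $\la_0$ such that $|Z(\cdot,\la)|\le3$ on $[\xi_1-L,\xi_1]$ for all $\la\in[\mu,\nu]$.

Fix such a $\la$, and let $\xi_{i+1}$ be the first point after $\xi_i$ at which $|Z|=3^i$. By induction, \eqref{three} shows that this point exists and that $\xi_{i+1}\le\xi_i+L$. Clearly $\xi_i\to\infty$. Since the coefficients are bounded, $3^i/C\le|Z|\le3^i$ on $[\xi_i,\xi_{i+1}]$, with $C$ independent of $i$ and $\la$. Summing a geometric series, we get
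\[
\int_{\xi_1}^x|Z|^2\le C'|Z(x)|^2,\qquad x\ge\xi_1,\ \la\in[\mu,\nu].
\]
Let $\vartheta$ be the Pr\"ufer angle of $Z$, with $\vartheta(\xi_1,\la)$ independent of $\la$. The analogue of \eqref{dtheta} for \eqref{reg} now shows that $\partial_\la\vartheta$ is bounded. Hence $\vartheta(\cdot,\nu)-\vartheta(\cdot,\mu)$ is bounded.

The matrix of the substitution \eqref{subst} is triangular with positive diagonal, so it never reverses the direction of a vector. Therefore $\vartheta(\cdot,\la)$ differs by a bounded function from the Pr\"ufer angle of the corresponding solution of \eqref{sys}. Any two solutions of the differential equation in \eqref{theta} also differ by a bounded function. So $\theta(\cdot,\nu)-\theta(\cdot,\mu)$ is bounded, and $\la_0\notin\sess(\cA)$.
\end{proof}

\begin{proof}[Proof of ``$\supset$'']
Let $\la_0\in\Omega\setminus\sess(\cA)$. We show that $\la_0\notin\Sigma\cup\Gamma$. Let $I=(\mu,\nu)$ be as in Theorem~\ref{prufer}\,(ii), and put $\cU:=(\CC\setminus\RR)\cup I$.

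\emph{Step 1: two solutions holomorphic across $I$.}
Let $\la\in\CC^+$. For every non-trivial solution $Y$ of \eqref{sys},
\[
\bigl(\Im(w\overline u)\bigr)'=-Y^*(\Im M)Y\le-\rho\,(\Im\la)|u|^2 .
\]
The zeros of $u$ are isolated, so $\Im(w\overline u)$ is strictly decreasing. For the solution with value $(0,1)^{\rm t}$ at $x=\tau$, the quotient $\zeta_\tau(\la):=w(0)/u(0)$ is therefore a Nevanlinna function. It is meromorphic and real on $I$. Its poles there are eigenvalues of the corresponding truncated operator, so their number is bounded in $\tau$.

By Lemma~\ref{herg}\,(i), Lemma~\ref{perron} applies to every $\la\in\CC^+$. Let $Y_+=(u_+,w_+)^{\rm t}$ be the solution it provides. Passing to the limit $\tau\to\infty$ gives $\Im(w_+\overline{u_+})\ge0$ everywhere, and the inequality is strict by monotonicity. So $\zeta_\tau\to\zeta:=w_+(0)/u_+(0)$ on $\CC^+$, and $\Im\zeta>0$. By \eqref{nev}, $\zeta$ is meromorphic and real on $I$. After shrinking $I$, one of the choices
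\[
Y_+(0)=\binom1\zeta,\quad Y_-(0)=\binom01\qquad\text{or}\qquad Y_+(0)=\binom{1/\zeta}1,\quad Y_-(0)=\binom{-1}0
\]
defines solutions $Y_\pm$ that are holomorphic in $\la\in\cU$, are real for $\la\in I$, and satisfy $u_+w_--w_+u_-=1$.

For $x>0$ put $\zeta_\pm:=w_\pm/u_\pm$. Then $\pm\Im\zeta_\pm>0$ on $\CC^+$. Consequently
\[
u_+u_-=\frac1{\zeta_--\zeta_+}
\]
is a non-zero Nevanlinna function of $\la$ that is holomorphic and real on $I$.

\emph{Step 2: $\la_0\notin\Sigma$.}
Let $(x_j)$ be admissible, and put $\omega_\infty:=\sqrt{-\Dis_\infty}$ on $\CC^+$, with $\Re\omega_\infty>0$. By Lemma~\ref{perron}, at $x=x_j$ we have
\begin{equation}\label{logder}
a+h\zeta_\pm=\frac{u_\pm'}{u_\pm}\longrightarrow-\frac{\gamma_\infty}2\mp\omega_\infty\quad\text{on }\CC^+ .
\end{equation}
Hence $h(\zeta_--\zeta_+)\to2\omega_\infty$ and $u_+u_-/\ell\to h_\infty/(2\omega_\infty)$. By \eqref{nev} with $N=0$, the last function extends holomorphically to $\cU$ and is real on $I$. Thus $\omega_\infty$ extends meromorphically to $\cU$ and is real on $I$. It has no poles, because $\omega_\infty^2=-\Dis_\infty$ has none. Its real part is positive off the real axis, and by the minimum principle also on $I$. So $\omega_\infty(\la_0)>0$ and $\Dis_\infty(\la_0)<0$.

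\emph{Step 3: $\la_0\notin\Gamma$.}
Let $x_j\to\infty$ be a sequence with $d(x_j)\to\la_0$. It suffices to show that $(A+\frac\gamma2)(x_j)$ has a non-zero limit along a subsequence. We may assume that $(x_j)$ is admissible; then $h_\infty(\la_0)=0$.

The Nevanlinna function $(u_+u_-)(x_j,\cdot)$ has at most one zero in $I$, counted with multiplicity. So one of its two factors has no zero in $I$. After passing to a subsequence, this is the same factor $u_\pm$ for all $j$, and we fix this sign. Put
\[
c_j:=\Re\zeta_\pm(x_j,\ii),\qquad\eta_j:=\ell(x_j)\bigl(\zeta_\pm(x_j,\cdot)-c_j\bigr).
\]
The functions $\pm\eta_j$ are Nevanlinna functions, holomorphic and real on $I$. Since $\Im\zeta_+$ and $\Im\zeta_-$ have opposite signs,
\[
|\eta_j(\ii)|\le\bigl|h(\zeta_--\zeta_+)\bigr|(x_j,\ii),
\]
which is bounded by \eqref{logder}. Along a subsequence, $\eta_j\to\eta$ on $\CC^+$, and $\eta$ is holomorphic on $\cU$ by \eqref{nev}. Now \eqref{logder} gives
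\[
f_j:=a(x_j,\cdot)+c_jh(x_j,\cdot)\longrightarrow-\frac{\gamma_\infty}2\mp\omega_\infty-h_\infty\eta\quad\text{on }\CC^+ .
\]
The $f_j$ are rational, of bounded degree and without poles in $\cO$. By Lemma~\ref{rat} and the identity theorem, the convergence is locally uniform on $\cU$. Since $h(x_j,d(x_j))=0$ and $h_\infty(\la_0)=0$,
\[
A(x_j)=f_j(d(x_j))\longrightarrow-\frac{\gamma_\infty}2\mp\omega_\infty(\la_0).
\]
Thus $(A+\frac\gamma2)(x_j)\to\mp\omega_\infty(\la_0)$, which is non-zero by Step~2.
\end{proof}

\section{The structure of the essential spectrum}

\begin{theorem}\label{struct}
Let Assumptions {\rm(A)} and {\rm(L)} hold.
\begin{enumerate}
\item For each gap $G$, the set $G\setminus\Sigma$ is an open interval or empty. The set $\sreg(\cA)\cup\Sigma$ is a union of at most $n+1$ closed intervals, and each of its bounded components meets $\sreg(\cA)$.
\item If $\la_0\in G\cap\Gamma$ and $\la_0\notin\Sigma$, then $\Lb$ contains one of the two intervals into which $\la_0$ divides $G\setminus\Sigma$.
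\item If $\Lb$ has no interior points, in particular if the eigenvalues of $D(t)$ have limits in $[-\infty,\infty]$, then
\[
\sess(\cA)=\sreg(\cA)\cup\Sigma
=\sreg(\cA)\cup\overline{\Bigl\{\la\in\Omega\setminus\Lb:\ \limsup_{t\nearrow\beta}\Dis(t,\la)\ge0\Bigr\}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We first show that $\Sigma$ is closed in $\Omega$. Given $\Dis_j\in\cL$, choose $x_j\ge j$ with $|\Dis(x_j,\cdot)-\Dis_j|<1/j$ on the disc $|\la-2\ii|\le1$, and pass to an admissible subsequence. By Lemma~\ref{rat}, $\Dis_j\to\Dis_\infty$ locally uniformly on $\cO$. So $\cL$ is compact, and the claim follows.

Fix an admissible sequence. By Lemma~\ref{herg}, $\Dis_\infty=h_\infty\Phi$ with a rational Nevanlinna function $\Phi$. In $G$, the function $\Phi$ can have a pole only at the zero of $h_\infty$, and it is non-decreasing on intervals without poles. If $h_\infty>0$ on $G$, then $G\cap\{\Dis_\infty<0\}$ is therefore an initial segment of $G$. If $h_\infty<0$ on $G$, it is a final segment.

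Suppose that $h_\infty(d_\infty)=0$ with $d_\infty\in G$. Then $h_\infty$ is negative to the left of $d_\infty$ and positive to the right. So on each side, the set where $\Dis_\infty<0$ is empty or an interval with endpoint $d_\infty$. If both sets are non-empty, then $\Phi$ changes from positive to negative values at $d_\infty$. It therefore has a pole there, with negative residue, and $\Dis_\infty(d_\infty)<0$. In all cases $G\cap\{\Dis_\infty<0\}$ is connected, and hence so is the intersection $G\setminus\Sigma$ of these sets.

Consequently, every component of $G\cap\Sigma$ is an initial or a final segment of $G$. On the gap below $\sreg(\cA)$, if there is one, $h>0$ and hence $h_\infty>0$; so there $\Sigma$ is a final segment. Thus the only component of $\sreg(\cA)\cup\Sigma$ that can miss $\sreg(\cA)$ is a half-line $[s,\infty)$. Finally, $\sreg(\cA)$ is the union of the closed ranges of the $n$ continuous eigenvalues of $\Delta$.

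(ii) Otherwise there are $\mu<\la_0<\nu$ in $G\setminus(\Sigma\cup\Lb)$. By Lemma~\ref{perron}, equation \eqref{scalar} is non-oscillatory at $\mu$ and $\nu$. Corollary~\ref{nonosc} gives $\la_0\notin\sess(\cA)$, contrary to Theorem~\ref{main}.

(iii) The first equality follows from (ii) and Theorem~\ref{main}. By the proof of (i), the components of $\Sigma$ are non-degenerate intervals. So $\Sigma\setminus\Lb$ is dense in $\Sigma$, which gives the second equality.
\end{proof}

The bound $n+1$ is attained on $[0,\infty)$ for $p=1$, $q=n+1$, $b=c=0$ and $D=\diag(1,\dots,n)$. In \cite[Proposition~6.1 and Theorem~6.5]{IST}, the intervals of the regular and singular parts are counted separately, under additional assumptions on the form of the limits. For $n=1$, a bound of two intervals is obtained in \cite{ILLT} under stronger hypotheses. That the singular part is attached to the regular part was observed for a magnetohydrodynamic model in \cite{MNT}.

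\section{Examples}

In the examples $n=1$ and $\beta=\infty$. We take $\rho=1$ unless stated otherwise.

\subsection*{Example A: prescribed essential spectrum in the exceptional set}
Let $F\subset[0,1]$ be closed with $0,1\in F$. Choose a sequence $(d_j)_{j\ge1}$ in $F$ whose set of limit points is $F$, and $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. Put $t_j:=2j^2$; the intervals $I_j:=[t_j-j,t_j+j]$ are disjoint. On $[0,\infty)$ define
\[
b(t):=\sum_{j\ge1}\sqrt{d_j}\,\chi\Bigl(\frac{t-t_j}j\Bigr),\qquad d:=b^2 .
\]
Then $0\le d\le1$ and $d'(t)\to0$. Let $A$ be a smooth function with $|A|\le1$ that satisfies
\begin{equation}\label{exA}
A'=1-d-A^2\ \text{ on }I_j,\qquad A(t_j)=0,\qquad j\ge1 .
\end{equation}
Such a function exists: by comparison, the solution of each initial value problem is global and satisfies $0\le A(t)\operatorname{sgn}(t-t_j)\le1$. Take
\[
p:=1,\qquad q:=1-d,\qquad c:=-bA,\qquad D:=d .
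\]

\subsubsection*{Verification of the assumptions}
We have $\Delta=0$, so $\sreg(\cA)=\{0\}$. Since $1\in F$, we have $\Lb=[0,1]$. From \eqref{schur} and \eqref{exA},
\[
\pi=\frac\la{\la-d},\qquad r=0,\qquad\frac{\pi'}\pi=\frac{d'}{\la-d},\qquad\frac\varkappa\pi=1-\la+\frac{d'A}{\la-d}.
\]
For real $\la\notin[0,1]$, the functions $\pi$, $1/\pi$, $\varkappa$, $b/(d-\la)$ and $c/(d-\la)$ are bounded, $\pi'/\pi\to0$, and $\varkappa/\pi\to1-\la$. So Assumptions (B), with weight $\eta=1$, and (D) of \cite{IST} hold, and so does (L). We find $\gamma\to0$, $\Dis_\infty(\la)=\la-1$ and $\Sigma=[1,\infty)$, whatever $F$ is.

\subsubsection*{Essential spectrum}
A point $\la\in(0,1)$ lies in $\Gamma$ if and only if $d(s_i)\to\la$ and $A(s_i)\to0$ for some $s_i\to\infty$. Taking the $s_i$ among the $t_j$ shows that $F\cap(0,1)\subset\Gamma$.

Conversely, let $(s_i)$ be such a sequence. Then $d(s_i+\cdot)\to\la$ uniformly on $[-1,1]$, so $[s_i-1,s_i+1]$ lies in some $I_{j(i)}$ for large $i$. By \eqref{exA}, $A(s_i+s)\to\omega_0\tanh(\omega_0s)$ on $[-1,1]$, where $\omega_0=\sqrt{1-\la}$. In $I_j$, the function $A$ changes sign only at $t_j$. Hence $s_i-t_{j(i)}\to0$, so $d_{j(i)}\to\la$ and $\la\in F$. Theorem~\ref{main} now gives
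\[
\sess(\cA)=F\cup[1,\infty).
\]

The example is an instance of the commutation method, see \cite{Dei}. On $I_j$, the matrix \eqref{mo} is formally $T^*T$ with $T(u,v)=u'-Au+bv$, and $TT^*=-\d^2/\d t^2+1-2A'$. For $d_j<1$ and large $j$, the potential near $t_j$ is close to the reflectionless well with bound state $d_j$. Such a well does not change the discriminant.

\subsection*{Example B: the Schur complement in $L^2$ can miss the essential spectrum}
On $[1,\infty)$ let $p=q=t^4$, $c=t^2$ and $b=D=0$. Then $\sreg(\cA)=\Lb=\{0\}$ and
\[
P=\frac4t,\qquad V=-1-\frac1\la+\frac\la{t^4},\qquad\Dis_\infty(\la)=-1-\frac1\la .
\]
So (L) holds, although $\pi=t^4$ is unbounded, and Theorem~\ref{main} gives $\sess(\cA)=[-1,0]$.

Now let $\la\in(-1,0)$. The substitution $u=t^{-2}f$ turns $S(\la)u=0$ into
\[
f''+\bigl(\Dis_\infty(\la)-2t^{-2}+\la t^{-4}\bigr)f=0 .
\]
Since $\Dis_\infty(\la)>0$ and the perturbation is integrable, all solutions $f$ are bounded. Thus $S(\la)$ is in the limit-circle case at $\infty$ and has no essential spectrum, while $\la\in\sess(\cA)$.

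\subsection*{Example C: condition (L2) cannot be dropped}
On $[1,\infty)$ let $p=t^4$, $q=-\delta t^4$ and $b=c=D=0$, where $\delta\ge0$. Then (L1) holds with $\Dis_\infty\equiv\delta$, so \eqref{new} would give $\sess(\cA)=\RR$. In fact $\sess(\cA)=\{0\}$. For $\delta>0$, the upper left entry is in the limit-circle case by the computation in Example~B. For $\delta=0$, the scale $\rho=t$ gives $\Dis_\infty\equiv-9/4$, and Theorem~\ref{main} applies with this scale.

Finally, \emph{every} operator \eqref{mo} satisfies (L1) with $\cL=\{0\}$ for a suitable scale. It suffices to let $\rho$ and $\partial_t\rho$ tend to $0$ so fast that $P,V\to0$ on the disc $|\la-2\ii|\le1$. Hence, without (L2), the limit functions need not carry any information on the essential spectrum. If no scale satisfies (L), we have no explicit formula, but the criterion of Theorem~\ref{prufer} remains valid.

\end{document}
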